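\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\tikzset{>=stealth, occ/.style={line width=1.8pt}}

\begin{document}

\title{A Simpler Proof of the Dichotomy for Motion Planning\\ through Reversible Two-State Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demaine, Grosof, Lynch, and Rudoy proved that motion planning through deterministic reversible two-state tunnel gadgets is PSPACE-complete, even in the plane, when some gadget has two tunnels that interact, and is in P otherwise. We give a short proof of this theorem, starting from Turing machines. The hard puzzles consist of two junctions joined by wires. The robot repeatedly frees one wire and occupies another, and wires that cross cannot both be occupied. Because the crossings are themselves the constraints, the reduction needs no logic gadgets, no crossover gadget, and no planar problem to reduce from.
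\end{abstract}

\section{Introduction}
\label{sec:intro}

A hardness proof for a puzzle becomes much shorter once we know that a single small gadget is enough. Demaine, Grosof, Lynch, and Rudoy \cite{DGLR18} determined which gadgets are enough among the deterministic reversible gadgets with two states whose locations are paired into tunnels. Their proof reduces from quantified Boolean formulas. Eight simulation lemmas build the parts of that reduction, including a crossover, from one particular gadget, and five more build that gadget from the others.

The simplest later proof that we know is by Demaine, Hendrickson, and Lynch \cite{DHL20}, and it allows any number of states. Its first stage builds a standard gadget, the \emph{locking 2-toggle}, in each of its planar layouts. Its second stage builds edge, AND, and OR gadgets and a restricted crossover from locking 2-toggles, and reduces from planar Nondeterministic Constraint Logic. The hardness of that problem rests in turn on quantifier gadgets and another crossover \cite{HD05}. A related proof for zero-player motion planning also uses quantifier gadgets and a restricted crossover \cite{DHHL22}. Other recent work studies systems of small bandwidth \cite{MIT25} and the general theory of simulation \cite{CDD26}.

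In each of the three reductions just described, crossings are an obstacle that extra gadgets must remove. In this paper, we make the crossings do the computation. This replaces the whole second stage of \cite{DHL20}, and the constraint logic beneath it, by one drawing (Figure~\ref{fig:wires}) and a short encoding of a Turing machine.

\subsection{Gadget model}

We use the model of \cite{DGLR18}. A \emph{gadget} has finitely many \emph{states} and \emph{locations}, and a set of \emph{transitions} $(s,a)\to(s',b)$. Such a transition lets the robot move from location $a$ to location $b$ while the state changes from $s$ to $s'$. The gadget is \emph{deterministic} if at most one transition leaves each pair $(s,a)$, and \emph{reversible} if the reverse of each transition is a transition. In a \emph{tunnel gadget}, the locations are partitioned into pairs, called \emph{tunnels}, and each transition goes from one end of a tunnel to the other.

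A \emph{system} is a collection of gadgets with initial states, together with a matching of locations by \emph{connections}, along which the robot moves freely. \emph{Motion planning} asks whether the robot can get from a given start location to a given goal location. Systems may always use the \emph{branching hallway}, which permits free movement among three locations. A chain of branching hallways joins any number of locations, and we call it a \emph{junction}.

For planar problems, each gadget is a disk with its locations in a prescribed cyclic order. As in \cite{DGLR18}, it may be rotated or reflected. A system is \emph{planar} if the disks and connections are drawn without crossings. Tunnels may cross inside a gadget.

\subsection{Our results}

We prove the full characterization of \cite{DGLR18}, stated below as Theorem~\ref{thm:main}. Take any set of deterministic reversible tunnel gadgets with at most two states. If some gadget has a tunnel whose traversal affects the passability of another, then motion planning is PSPACE-complete, even for planar systems. Otherwise it is in P. The only facts we import are Savitch's theorem and textbook normal forms for Turing machines.

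In Section~\ref{sec:rerouting}, we show that it is PSPACE-hard to reroute a path in a layered graph one vertex at a time. This is essentially a theorem of Bonsma \cite{Bon13}, and our proof is a shortened variant of Wrochna's \cite{Wro18}.

Section~\ref{sec:wires} contains the new step, which turns the layered graph directly into a planar system of crossing locking 2-toggles. The graph recording which wires cross is the one Wrochna uses for independent set reconfiguration. It is an incomparability graph. Hardness of reconfiguration on that class was shown in \cite{BFHM21}, and representing such graphs by crossing curves is classical \cite{GRU83}. Our contribution is to observe that this representation, with a junction at each side, is already a planar motion planning puzzle.

In Section~\ref{sec:simulate}, we build the crossing locking 2-toggle from each gadget on the hard side of the characterization. That this can be done is due to \cite{DHL20}. Our constructions are adapted from \cite{DGLR18,DHL20}, and each has at most four gadgets apart from junctions. Section~\ref{sec:general} completes the characterization, and shows that one more paragraph extends it to any number of states.

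\section{Gadget Basics}
\label{sec:basics}

Consider a tunnel $\{a,b\}$ in a deterministic reversible gadget with states $0$ and $1$. Its transitions form a matching between $\{(0,a),(1,a)\}$ and $\{(0,b),(1,b)\}$. If the matching is empty or consists of both state-preserving edges, the tunnel is \emph{trivial}: it neither depends on the state nor changes it. The tunnels of a one-state gadget are also trivial. Three types remain.

\begin{center}
\begin{tabular}{llp{0.47\textwidth}}
\bf Tripwire & two state-changing edges & Always passable both ways; flips the state.\\[0.5ex]
\bf Lock & one state-preserving edge & Passable both ways in the \emph{unlocked} state, and impassable in the \emph{locked} state.\\[0.5ex]
\bf Toggle & one state-changing edge & Passable one way in state $0$ and the opposite way in state $1$; flips the state.
\end{tabular}
\end{center}

Call the gadget \emph{interacting} if it has distinct tunnels $A$ and $B$ such that $A$ is a toggle or a tripwire and $B$ is a toggle or a lock. These are the four hard combinations of \cite{DGLR18}: toggle--toggle, toggle--lock, tripwire--toggle, and tripwire--lock.

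We use two auxiliary gadgets, both deterministic and reversible. A \emph{1-toggle} consists of a single toggle. A \emph{locking 2-toggle} \cite{DHL20} has two tunnels, each directed \emph{forward} from a \emph{tail} to a \emph{head}. It has three states: either it is \emph{idle}, or exactly one of its tunnels is \emph{occupied}.
\begin{itemize}
\item When it is idle, the robot can only go forward through either tunnel, which becomes occupied.
\item Otherwise, the robot can only go backward through the occupied tunnel, which makes the gadget idle. We say that the occupied tunnel \emph{closes} the other one.
\end{itemize}
With tails $t_1,t_2$ and heads $h_1,h_2$, the three planar layouts are \emph{parallel} (\textbf{PL2T}, cyclic order $t_1h_1h_2t_2$), \emph{antiparallel} (\textbf{APL2T}, $t_1h_1t_2h_2$), and \emph{crossing} (\textbf{CL2T}, $t_1t_2h_1h_2$).

A \emph{simulation} of a gadget $H$ by a gadget $G$ is a planar system of copies of $G$ and junctions inside a disk. The disk has a \emph{port} on its boundary for each location of $H$, in the same cyclic order, and each state of $H$ is represented by a state of the system. Starting from these states, each visit of the robot to the disk must either perform a transition of $H$, or leave by the port of entry with nothing changed. Every transition of $H$ must be possible. Simulations compose, and substituting one for each copy of $H$ in a puzzle preserves planarity and solvability.

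\subsection{Corridors}

A \emph{U-turn} is a pair of consecutive tunnel traversals that use the same tunnel in opposite directions. A \emph{corridor} is a sequence of tunnels connected end to end, with no junction, start, or goal between them.

\begin{lemma}
\label{lem:corridor}
In a system of deterministic reversible tunnel gadgets and junctions, every walk can be replaced by a walk without U-turns that has the same endpoints and the same effect on the states.
\end{lemma}
\begin{proof}
By reversibility the first traversal of a U-turn can be undone, and by determinism the second traversal must be that undoing. Delete both, and repeat.
\end{proof}

From now on we consider only walks without U-turns. In particular, a robot that enters a corridor can leave it only at the other end.

\subsection{PSPACE Membership}

\begin{lemma}
\label{lem:member}
Motion planning is in PSPACE.
\end{lemma}
\begin{proof}
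Guess the moves one at a time, storing only the gadget states and the robot's location, and apply Savitch's theorem that $\mathrm{NPSPACE}=\mathrm{PSPACE}$ \cite{Sav70}.
\end{proof}

\section{Rerouting in a layered graph is PSPACE-hard}
\label{sec:rerouting}

A \emph{layered graph} has its vertices partitioned into layers $V_1,\dots,V_m$, each of size at least two, with edges only between consecutive layers. By a \emph{path} we mean a choice of one vertex from every layer such that consecutive choices are adjacent. A \emph{swap} turns one path into another by changing a single vertex.

\begin{definition}
\textsc{Rerouting} takes a layered graph, a path $P_0$, and a vertex $z$ not on $P_0$. It asks whether a sequence of swaps turns $P_0$ into a path through $z$.
\end{definition}

\begin{theorem}
\label{thm:rerouting}
\textsc{Rerouting} is PSPACE-hard.
\end{theorem}

As in \cite{Wro18}, we store a tape as overlapping pairs of letters, which hold each other in place except where a special vertex permits a step. We also use the standard observation that letting a deterministic machine step backward does not affect acceptance \cite{LP82}.

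\begin{proof}
Fix a language in PSPACE and a deterministic one-tape machine $M$ for it, with states $Q$ and tape alphabet $\Gamma$. We may assume that the head moves at every step, and that the accepting state is not the initial state and has no transitions. We may also assume that on input $x$ the head stays in cells $2,\dots,n-1$, where $n$ is polynomial in $|x|$, and that an accepting run ends on a blank in cell~$2$.

Write a configuration as a word of length $n$ in $L^*HR^*$. Here $H=Q\times\Gamma$ describes the scanned cell, and $L$ and $R$ are disjoint copies of $\Gamma$ for the cells to its left and right. A step of $M$ exchanges a two-letter word in $HR$ with one in $LH$. Call each unordered pair $\{ab,a'b'\}$ exchanged by a step a \emph{rule}. In every rule,
\begin{equation}
\label{eq:sides}
\{a,a'\}\text{ has one letter in $H$ and one in $L$,}\qquad
\{b,b'\}\text{ has one in $H$ and one in $R$.}
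\end{equation}
Applying a rule to a configuration, in either direction, gives another configuration, and one of the two is the successor of the other. Since $M$ is deterministic, it accepts from both or from neither.

\paragraph{The graph.}
The layers are $C_1,D_1,C_2,\dots,D_{n-1},C_n$. Layer $D_i$ contains all two-letter words, called \emph{pairs}, which assign letters to cells $i$ and $i+1$. Layer $C_i$ contains all letters. If $1<i<n$, it also contains two vertices for each rule, its \emph{left half} and its \emph{right half}. The edges are as follows, where $*$ stands for any letter.
\begin{center}
\begin{tabular}{l|c|c}
vertex of $C_i$ & neighbors in $D_{i-1}$ & neighbors in $D_i$\\ \hline
letter $a$ & ${*}a$ & $a{*}$\\
left half of $\{ab,a'b'\}$ & ${*}a,\ {*}a'$ & $ab,\ a'b'$\\
right half of $\{ab,a'b'\}$ & $ab,\ a'b'$ & $b{*},\ b'{*}$
\end{tabular}
\end{center}
A configuration $c_1\cdots c_n$ gives the path $c_1,\,c_1c_2,\,c_2,\,\dots,\,c_{n-1}c_n,\,c_n$. Let $P_0$ be the path of the initial configuration, and let $z\in C_2$ be the letter for the accepting state scanning a blank.

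\paragraph{If $M$ accepts, then $z$ can be reached.}
Suppose a step of the run changes cells $i,i+1$ from $ab$ to $a'b'$. Swap the left half of this rule into $C_i$ and its right half into $C_{i+1}$. Update the pairs in $D_{i-1}$, $D_i$, and $D_{i+1}$, one at a time. Finally, replace the halves by $a'$ and $b'$. These seven swaps give the path of the next configuration.

\paragraph{If $z$ can be reached, then $M$ accepts.}
Read a word of length $n$ from any path as follows. Its $i$th letter is
\begin{itemize}
\item the path's vertex in $C_i$, if that vertex is a letter;
\item the first letter of its pair in $D_i$, if that vertex is a left half;
\item the second letter of its pair in $D_{i-1}$, if that vertex is a right half.
\end{itemize}
We claim that a swap either preserves this word or applies a rule to it. The table and \eqref{eq:sides} give the following fact.
\begin{quote}
$(*)$ If a vertex of $C_i$ is adjacent to two pairs that assign different letters to cell $i$, then it is a half. It is a left half if one of these letters is in $L$, and a right half otherwise.
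\end{quote}

No swap is possible in $C_1$ or $C_n$, where the neighboring pair determines the vertex. A swap in another $C_i$ can affect only the $i$th letter. If the two neighboring pairs agree on cell $i$, that letter is their common value, before and after. If they disagree, then by $(*)$ the old and new vertices are halves of the same kind, so the letter is read from the same pair.

Now consider a swap from $p$ to $p'$ in $D_i$. It preserves the word unless the path has a left half in $C_i$ or a right half in $C_{i+1}$. In either case the table shows that $\{p,p'\}$ is a rule. By \eqref{eq:sides} and $(*)$, the path then has both a left half in $C_i$ and a right half in $C_{i+1}$. So letters $i$ and $i+1$ of the word change from $p$ to $p'$, which proves the claim.

Thus the word of every reachable path is a configuration, and $M$ accepts from it if and only if $M$ accepts $x$. For a path through $z$, this configuration is in the accepting state.
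\end{proof}

\section{Crossing locking 2-toggle motion planning is PSPACE-complete}
\label{sec:wires}

\begin{theorem}
\label{thm:wires}
Planar motion planning with CL2Ts is PSPACE-complete.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=0.65]
\draw (0,0)--(0,3) (7.6,0)--(7.6,3);
\draw[occ] (0,3)--(1,3)--(2,2)--(3,2)--(4,1)--(5,2)--(7.6,2);
\draw (0,2)--(1,2)--(2,3)--(7.6,3);
\draw[occ] (0,1)--(1,1)--(2,0)--(7.6,0);
\draw[->] (0,0)--(1,0)--(2,1)--(3,1)--(4,2)--(5,1)--(6,1) node[right]{goal};
\draw (7.6,1.5)--(7.9,1.5) node[right]{start};
\foreach \x/\y in {1.5/2.5,1.5/0.5,3.5/1.5,4.5/1.5}
  \node[draw,circle,minimum size=5mm] at (\x,\y) {};
\foreach \y/\t in {3/a,2/b,1/c,0/z}
  \node[above,inner sep=2pt] at (0.5,\y) {$\t$};
\end{tikzpicture}
\caption{The whole puzzle for layers $\{a,b\}$ and $\{c,z\}$, with edges $ac$, $bc$, $bz$ and initial path $a,c$. Circles are CL2Ts, the vertical lines are the two junctions, and thick wires are occupied. The robot wins by going left on $a$, right on $b$, left on $c$, and right on $z$.}
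\label{fig:wires}
\end{figure}

\begin{proof}
Membership is Lemma~\ref{lem:member}. For hardness, take an instance of \textsc{Rerouting} with $m$ layers and $N$ vertices. We draw each vertex as a \emph{wire}, a curve directed from left to right, so that
\begin{quote}
two wires cross (at least once) exactly when their vertices are in the same layer, or are in consecutive layers and nonadjacent.
\end{quote}
Begin with horizontal wires stacked in bands, one band for each layer, with $V_1$ on top. Moving right, exchange neighboring wires one pair at a time. First reverse the order within every band, so that any two wires of a layer cross. Then take each nonadjacent pair $u\in V_i$, $v\in V_{i+1}$ in turn. Bring $u$ to the bottom of its band and $v$ to the top of its band, and exchange $u$ and $v$ twice. This drawing has $O(N^3)$ crossings. A set of $m$ wires is pairwise noncrossing if and only if it is a path.

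Put a CL2T at every crossing, with its tunnels directed along the two wires. Initially the occupied tunnels are those on the wires of $P_0$, which is consistent because these wires do not cross. Join all the left ends in one junction. Make the right end of $z$ the goal, and join all the other right ends in a second junction, which passes to the right of the goal. The robot starts at this second junction. The system is planar; see Figure~\ref{fig:wires}.

Each wire is a corridor. It contains at least one tunnel, since each layer has at least two vertices, and it meets no gadget twice. By Lemma~\ref{lem:corridor}, the robot traverses only whole wires. So whenever it is at a junction, each wire is wholly occupied or wholly unoccupied. The robot can go left along a wire exactly when that wire is occupied, and doing so frees it. It can go right along a wire exactly when that wire and all wires crossing it are unoccupied, and doing so occupies it.

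Suppose that the robot is at the right junction and the occupied wires form a path $P$ avoiding $z$, as they do initially. The robot must go left along a wire $v$ of $P$, and it may choose any. It must then go right along a wire $v'$, and it may choose exactly those for which $P-v+v'$ is a path. It reaches the goal if $v'=z$, and otherwise returns to the right junction. Apart from the useless choice $v'=v$, these round trips are exactly the swaps. Hence the puzzle is solvable if and only if the \textsc{Rerouting} instance is, and Theorem~\ref{thm:rerouting} applies.
\end{proof}

\section{Every interacting gadget simulates a crossing locking 2-toggle}
\label{sec:simulate}

\begin{theorem}[cf.\ \cite{DHL20}]
\label{thm:simulate}
Every interacting gadget $G$, with any cyclic order of its locations, simulates a CL2T.
\end{theorem}

The theorem follows by composing these steps.
\begin{enumerate}
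\item Build a 1-toggle from $G$ (Lemma~\ref{lem:toggle}).
\item Build a PL2T or an APL2T from $G$ and 1-toggles (Lemma~\ref{lem:l2t}).
\item In the first case, build an APL2T from PL2Ts (Lemma~\ref{lem:anti}).
\item Build a CL2T from APL2Ts (Lemma~\ref{lem:cross}).
\end{enumerate}
Fix tunnels $A$ and $B$ of $G$ as in the definition of an interacting gadget. We leave all other tunnels unconnected, so we may treat $G$ as having four locations.

\subsection{Interacting gadgets simulate noncrossing locking 2-toggles}

The first construction comes from \cite{DGLR18}. The second uses an idea from \cite{DHL20}: take two copies of $G$ with the roles of the tunnels exchanged.

\begin{lemma}
\label{lem:toggle}
$G$ simulates a 1-toggle.
\end{lemma}
\begin{proof}
If $A$ or $B$ is a toggle, use it alone. Otherwise $A$ is a tripwire and $B$ is a lock. Some end of $A$ is next to an end of $B$ in the cyclic order. Connect these two ends to form a corridor. In the locked state, the corridor can be passed only by taking $A$ first, which unlocks $B$. In the unlocked state, it can be passed only by taking $B$ first, since $A$ would lock $B$. Either passage flips the state.
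\end{proof}

\begin{lemma}
\label{lem:l2t}
$G$ simulates a PL2T or an APL2T.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \s in {0,5,10}{
  \begin{scope}[xshift=\s cm]
  \draw[gray] (0,-.55) rectangle (1,.55) (1.5,-.55) rectangle (2.5,.55);
  \node at (.5,-.85) {$G_1$}; \node at (2,-.85) {$G_2$};
  \foreach \y in {.3,-.3}
    \draw (-.9,\y)--(0,\y) (1,\y)--(1.5,\y) (2.5,\y)--(2.9,\y);
  \node at (-.45,.3) {$\blacktriangleright$};
  \end{scope}}
\draw[->] (0,.3)--(1,.3);            \draw[->,dashed] (0,-.3)--(1,-.3);
\draw[->,dashed] (1.5,.3)--(2.5,.3); \draw[->] (1.5,-.3)--(2.5,-.3);
\node at (-.45,-.3) {$\blacktriangleright$};
\draw[->] (5,.3)--(6,.3);            \draw[<-,dashed] (5,-.3)--(6,-.3);
\draw[->,dashed] (6.5,.3)--(7.5,.3); \draw[<-] (6.5,-.3)--(7.5,-.3);
\node at (4.55,-.3) {$\blacktriangleleft$};
\draw[->] (10,.3)--(11,-.3);         \draw[->,dashed] (10,-.3)--(11,.3);
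\draw[->] (11.5,.3)--(12.5,-.3);     \draw[->,dashed] (11.5,-.3)--(12.5,.3);
\node at (9.55,-.3) {$\blacktriangleright$};
\end{tikzpicture}
\caption{One construction, drawn for each layout of $G$. Solid arrows are $A$, dashed arrows are $B$, and triangles are 1-toggles.}
\label{fig:l2t}
\end{figure}

\begin{proof}
Name the states and choose a forward direction for $B$ so that $B$ is passable forward in state $0$ but not in state $1$. Direct $A$ so that it is passable forward in state $0$. That traversal leads to state $1$.

Take two copies $G_1,G_2$ in state $0$. Corridor~1 runs forward through $A$ in $G_1$ and $B$ in $G_2$. Corridor~2 runs forward through $A$ in $G_2$ and $B$ in $G_1$. Each corridor also has its own 1-toggle, initially pointing forward. The three gadgets on a corridor are distinct, so their order along it does not matter.

Initially each corridor is passable forward, and the 1-toggles forbid going backward. Suppose that the robot passes corridor~$i$. Then $G_i$ is in state $1$, so its tunnel $B$ blocks the other corridor in the forward direction. The 1-toggles block that corridor backward and block corridor~$i$ forward. The only remaining passage is backward through corridor~$i$, which restores the initial state. This is a locking 2-toggle.

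For the drawing, place $G_1$ with each tunnel running between its left and right sides and with $A$ starting at the upper left, as in Figure~\ref{fig:l2t}. If $A$ and $B$ are parallel, let $G_2$ be the top-to-bottom reflection of $G_1$. If they are antiparallel, let $G_2$ be $G_1$ rotated by a half turn. If they cross, draw both pointing right, and let $G_2$ be a translate of $G_1$. Connect the right side of $G_1$ straight across to the left side of $G_2$. The result is a PL2T, an APL2T, or a PL2T, respectively.
\end{proof}

\subsection{Noncrossing locking 2-toggles simulate crossing ones}

The next two constructions adapt those of \cite{DGLR18} for ordinary 2-toggles. We write $X_1$ and $X_2$ for the upper and lower tunnels of a gadget $X$.

Each construction has two \emph{routes} between ports, exchanged by a symmetry. The initial state represents ``idle,'' and the state after following route~$i$ represents ``tunnel~$i$ occupied.'' By symmetry, it suffices to check three things.
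\begin{enumerate}
\item[(i)] Initially, the robot cannot enter at the exit of route~1.
\item[(ii)] Initially, it can follow route~1, and it has no other way to continue at any junction on the route.
\item[(iii)] After route~1 has been followed, a robot entering at any port other than its exit is blocked before it reaches a junction.
\end{enumerate}
Indeed, a robot retracing route~1 meets each junction with the system in the same state as on the way out. By (ii), it must retrace the whole route, which restores the initial state.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \x/\t in {1/W,3/X,6/Y,8/Z}{
  \draw[gray] (\x,-.6) rectangle ++(1,1.2);
  \node at (\x+.5,0) {\small$\t$};}
\draw[<-,occ] (1,.35)--(2,.35); \draw[<-] (1,-.35)--(2,-.35);
\draw[->] (3,.35)--(4,.35);     \draw[->] (3,-.35)--(4,-.35);
\draw[<-] (6,.35)--(7,.35);     \draw[<-] (6,-.35)--(7,-.35);
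\draw[->] (8,.35)--(9,.35);     \draw[->,occ] (8,-.35)--(9,-.35);
\foreach \y in {.35,-.35}
  \draw (.5,\y)--(1,\y) (2,\y)--(3,\y) (4,\y)--(4.6,\y)
        (5.4,\y)--(6,\y) (7,\y)--(8,\y) (9,\y)--(9.5,\y);
\draw (4.6,-.35)--(4.6,1)--(7.5,1)--(7.5,.35);
\draw (5.4,.35)--(5.4,-1)--(2.5,-1)--(2.5,-.35);
\foreach \x/\y in {4.6/.35,7.5/.35,5.4/-.35,2.5/-.35}
  \fill (\x,\y) circle (2pt);
\node[left] at (4.6,1) {$J$}; \node[right] at (5.4,-1) {$K$};
\node at (5,-1.6) {(a)};
\begin{scope}[xshift=10.5cm]
\foreach \x/\t in {1/X,3.4/Y}{
  \draw[gray] (\x,-.6) rectangle ++(1,1.2);
  \node at (\x+.5,0) {\small$\t$};}
\draw[->] (1,.35)--(2,.35);     \draw[<-] (1,-.35)--(2,-.35);
\draw[<-] (3.4,.35)--(4.4,.35); \draw[->] (3.4,-.35)--(4.4,-.35);
\foreach \y in {.35,-.35}
  \draw (.5,\y)--(1,\y) (2,\y)--(2.7,0)--(3.4,\y) (4.4,\y)--(4.9,\y);
\fill (2.7,0) circle (2pt); \node[above] at (2.7,.1) {$J$};
\node at (2.7,-1.6) {(b)};
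\end{scope}
\end{tikzpicture}
\caption{(a) Four PL2Ts form an APL2T. (b) Two APL2Ts form a CL2T. Arrows point forward, and thick tunnels are initially occupied.}
\label{fig:layouts}
\end{figure}

\begin{lemma}
\label{lem:anti}
PL2Ts simulate an APL2T.
\end{lemma}
\begin{proof}
Place PL2Ts $W,X,Y,Z$ in a row, pointing left, right, left, and right, as in Figure~\ref{fig:layouts}(a). Connect the tails of $W_1$ and $X_1$, and connect the tails of $Y_2$ and $Z_2$. A junction $J$, passing above $Y$, joins both heads of $X$ to the tails of $Y_1$ and $Z_1$. A junction $K$, passing below $X$, joins both heads of $Y$ to the tails of $X_2$ and $W_2$. The ports are the heads of $W$ and $Z$. Initially $W_1$ and $Z_2$ are occupied, and $X$ and $Y$ are idle.

Route~1 goes backward through $W_1$ and then forward through $X_1$, $Y_1$, and $W_2$. It leads from the upper left port to the lower left port. Route~2 is its image under a half turn, and leads from the lower right port to the upper right port. Thus the layout is antiparallel.

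Condition (i) holds because $W_2$ is closed. For (ii), the robot makes $W$ idle, occupies $X_1$, and arrives at $J$. There $X_2$ and $Z_1$ are closed, so it must take $Y_1$ to $K$. There $X_2$ and $Y_2$ are closed, so it must leave through $W_2$, which is possible because $W$ is idle. For (iii), the occupied tunnels are now $W_2$, $X_1$, $Y_1$, and $Z_2$. So $W_1$ and $Z_1$ are closed, and a robot entering backward through $Z_2$ finds $Y_2$ closed.
\end{proof}

\begin{lemma}
\label{lem:cross}
APL2Ts simulate a CL2T.
\end{lemma}
\begin{proof}
Place idle APL2Ts $X$ and $Y$ side by side, and join their four inner locations in a junction $J$, as in Figure~\ref{fig:layouts}(b). The upper tunnels point toward $J$ and the lower tunnels point away from it. Route~1 is $X_1$ followed by $Y_2$. Route~2 is its mirror image, $Y_1$ followed by $X_2$. Thus the layout is crossing.

Condition (i) holds because $Y_2$ is unoccupied. For (ii), when the robot arrives at $J$, the tunnel $X_2$ is closed and the unoccupied tunnel $Y_1$ cannot be taken backward, while $Y_2$ can be taken forward. For (iii), $X_1$ and $Y_2$ are now occupied, so $X_1$ cannot be taken forward, and $X_2$ and $Y_1$ are closed.
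\end{proof}

\section{General hardness characterization}
\label{sec:general}

\begin{theorem}[Demaine, Grosof, Lynch, and Rudoy \cite{DGLR18}]
\label{thm:main}
Let $\mathcal G$ be a set of deterministic reversible gadgets, each with at most two states and any number of tunnels. Suppose that some member has two toggles, a toggle and a tripwire, a toggle and a lock, or a tripwire and a lock. Then motion planning with $\mathcal G$ and branching hallways is PSPACE-complete, and it remains so for planar systems, whatever the cyclic orders of the locations. Otherwise the problem is in NL, and hence in P.
\end{theorem}

\begin{proof}
In the first case $\mathcal G$ contains an interacting gadget. Replace each CL2T in the puzzles of Theorem~\ref{thm:wires} by the constant-size simulation of Theorem~\ref{thm:simulate}. This proves hardness for planar systems, and so for general systems. Lemma~\ref{lem:member} gives membership.

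In the second case, the nontrivial tunnels of each gadget are all tripwires, or all locks, or a single toggle. Tripwires are always passable and locks never change the state. Therefore, in each of these situations, a tunnel that has not yet been traversed is passable in exactly its initial directions.

Form a directed graph on the locations whose arcs are the moves that are possible initially, and let $S$ be the set of locations reachable from the start in this graph. A simple directed path uses each tunnel at most once, so the robot can reach every location of $S$. Conversely, a first move out of $S$ would have to use a tunnel with an end outside $S$. That tunnel has never been traversed, so the move is an arc of the graph, a contradiction. Thus the problem reduces to directed reachability, which is in NL.
\end{proof}

\paragraph{More than two states.}
The same proof gives the generalization in \cite{DHL20}. With any number of states, call a deterministic reversible tunnel gadget interacting if some traversal of a tunnel $A$ changes the directions in which another tunnel $B$ is passable. The NL argument applies as it stands when no gadget is interacting. For an interacting gadget, reversing that traversal if necessary gives states $0$ and $1$ as in Lemma~\ref{lem:l2t}. So only Lemma~\ref{lem:toggle} needs a replacement, for which we follow \cite{DHL20}.

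First find a corridor that, in some state $\sigma$, is passable from its end $p$ to its end $q$ but not from $q$ to $p$. If no single tunnel has this property, then $B$ is passable both ways in state $0$ and neither way in state $1$. Connecting the tail of $A$ to a neighboring end of $B$ then gives such a corridor, with $\sigma=1$. Let $\sigma'$ be the state after the passage from $p$ to $q$. Connect the $q$ ends of two copies of the corridor, one in state $\sigma$ and one in state $\sigma'$. The result is passable only from the side of the copy in state $\sigma$, and that passage exchanges the two states. It is therefore a 1-toggle.

\section{Open Problems / Conclusion}

The hardness of these motion planning problems is already present in a set of wires between two junctions, subject only to the rule that occupied wires may not cross. The characterization does not require the further result of \cite{DGLR18} that the interacting two-tunnel gadgets all simulate one another, and we have not reproved that result. We close with two questions.
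\begin{itemize}
\item Can one construction turn every interacting gadget into a CL2T, without passing through the two noncrossing layouts?
\item Can crossings play the same role for irreversible gadgets, and so shorten their planar hardness proofs?
\end{itemize}

\end{document}
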